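# Exact minimal active-sterile mixing for GeV-scale sterile neutrinos with one unobservable state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type I seesaw bounds the mixing of sterile neutrinos from below. When one sterile neutrino is unobservable, the smallest electron and muon mixings of the others have been known only from numerical minimization, which reaches $10^{-20}$ in part of the parameter space. We solve this problem in closed form, for any number and any masses of observable states. We give a necessary and sufficient condition for a set of experimental limits to exclude the model for all Majorana phases. The minimal-mixing curves are arcs of ellipses, and they collapse to the origin exactly when one cofactor of the active mass matrix can vanish. This collapse requires large tau mixing. The product of mixings that governs production followed by neutral-current decay obeys a positive bound for all CP phases and every lightest neutrino mass. For masses of 500 and 600 MeV, it corresponds to a squared mixing of $3\times10^{-12}$ (normal hierarchy) or $2.9\times10^{-11}$ (inverted hierarchy).

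## 1 Introduction

Gauge-singlet fermions $N_I$ explain neutrino oscillations through the Lagrangian

$$
\mathcal L=i\bar N_I\gamma^\mu\partial_\mu N_I-\Big(\tfrac12M_I\bar N_I^cN_I+Y_{\alpha I}\bar L_\alpha\tilde\Phi N_I+\text{h.c.}\Big),\tag{1}
$$

where $\Phi$ is the Higgs doublet. The couplings that generate the active masses also mix $N_I$ with the active flavours. Below about 2 GeV the $N_I$ can be produced in meson decays at experiments such as SHiP and DUNE. One would like to know what sensitivity suffices to exclude the model.

Gorbunov and Panin [1] studied this question numerically for two observable sterile neutrinos and an unobservable third one, mainly with vanishing CP phases. Krasnov and Grigorin-Ryabov [2] included the phases. They found a "plateau" in the lightest active mass, on which the minimal electron and muon mixings fall to $10^{-20}$, the limit of their numerical accuracy. They left its closer study open.

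Later analytic work treats other observables or other settings.

- Drewes [3] showed that a single element of the mixing matrix has no lower bound, and discussed bounds on flavour sums.
- Krasnov [4] obtained $\sum_I|U_{I\alpha}|^2\ge|m_{\alpha\alpha}|/M_{\max}$. Here the sum includes every sterile neutrino, and the bound vanishes where $m_{\alpha\alpha}$ cancels.
- Flavour floors for a model with only two, nearly degenerate, singlets are given in [5].
- Qamar [6] used Gram matrices of mass-weighted mixings to derive upper bounds that test the number of singlets.

To our knowledge, the problem of [1, 2] has not been solved analytically.

The goal of this paper is to solve it, and to find a floor that survives on the plateau. Section 4 gives the exact minimal mixing and the exclusion criterion. Section 5 bounds the signal rate. The longer derivations are in Appendix A, and Appendix B compares our formulas with [2]. All our numbers come from substitution in the formulas given here.

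## 2 Groundwork

### 2.1 Active sector

The active mass matrix is

$$
m=V\,\mathrm{diag}\big(m_1e^{i\phi_1},m_2e^{i\phi_2},m_3e^{i\phi_3}\big)V^T .\tag{2}
$$

Here $V_{\alpha i}$ is the mixing matrix in the standard parametrization, with Dirac phase $\delta$. The differences of the $\phi_i$ are the Majorana phases. We will need

$$
|V_{\tau1}|^2=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|^2,\qquad |V_{\tau3}|^2=c_{23}^2c_{13}^2,\qquad |V_{\tau2}|^2=1-|V_{\tau1}|^2-|V_{\tau3}|^2 .
$$

For ease of comparison we use the inputs of [2], with the inverted hierarchy (IH) in brackets after the normal one (NH):

$$
s_{12}^2=0.297,\qquad s_{23}^2=0.437\,(0.569),\qquad s_{13}^2=0.0214\,(0.0218),
$$

$$
m_2^2-m_1^2=73.7\ \text{meV}^2,\qquad \big|m_3^2-\tfrac12(m_1^2+m_2^2)\big|=2500\,(2460)\ \text{meV}^2 .
$$

The lightest mass $m_{\rm lightest}$ is free.

### 2.2 Sterile sector

We take $n\ge2$ observable states $N_1,\dots,N_n$, and write $M$ for the largest of their masses. One further state is unobservable, and its mass and mixing are unrestricted. References [1, 2] treat $n=2$. Numerical examples use $M_1=500$ MeV and $M_2=600$ MeV.

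As in [1, 2], we work at tree level and at leading order in the mixing $U_{I\alpha}$. No cosmological constraint is imposed. The seesaw relation, summed over all $n+1$ states, is $\sum_IM_IU_{I\alpha}U_{I\beta}=-m^*_{\alpha\beta}$.

Instead of solving it with the Casas–Ibarra matrix [7], we define vectors $u_I\in\mathbb C^3$ by $u_{I\alpha}=i\sqrt{M_I}\,U^*_{I\alpha}$. Let $h$ be the vector of the unobservable state. Then

$$
m=\sum_{I=1}^nu_Iu_I^T+hh^T,\qquad |u_{I\alpha}|^2=M_I|U_{I\alpha}|^2 .\tag{3}
$$

Every solution of (3) defines Yukawa couplings that reproduce $m$. From now on, sums over $I$ include only observable states.

## 3 Matrix of mixing angles

The quantities minimized in [1, 2] are $U_e$ and $U_\mu$, where

$$
U_\alpha=\sum_I|U_{I\alpha}|^2 .
$$

Let $w_I\in\mathbb C^2$ be the $(e,\mu)$ part of $u_I$, and let $B$ be the $(e,\mu)$ block of $m$. We identify $\mathbb C^2$ with the vectors that have no $\tau$ component.

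There is always a unit vector $x\in\mathbb C^2$ with $h^Tx=0$. Applying (3) to it removes the unobservable state:

$$
mx=\sum_Iu_I\,(w_I^Tx).\tag{4}
$$

The first two rows of this equation are

$$
Bx=\sum_Iw_I\,(w_I^Tx).\tag{5}
$$

No information on the $w_I$ is lost in this step. If $\det B\ne0$, any $w_I$ that satisfy (5) for some $x\ne0$ extend to a solution of (3), as shown in Appendix A.1. The electron and muon mixings are therefore governed by a $2\times2$ problem.

## 4 Analytical part

### 4.1 Fixed phases

**Result 1.** *Fix all CP phases, with $\det B\ne0$. A solution with $U_e\le\bar U_e$ and $U_\mu\le\bar U_\mu$ exists if and only if*

$$
\max_\varphi\Big|m_{\mu\mu}\bar U_ee^{i\varphi}-2m_{e\mu}\sqrt{\bar U_e\bar U_\mu}+m_{ee}\bar U_\mu e^{-i\varphi}\Big|\ \ge\ \frac{|\det B|}{M}.\tag{6}
$$

*The solution can be chosen so that, among the observable states, only the heaviest mixes with $\nu_e$ and $\nu_\mu$.*

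The proof is in Appendix A.2. The last statement explains the $1/M_2$ scaling found in [1] and the decoupling of the lighter state found in [2].

For zero phases, $B$ is real and positive definite. The left side of (6) is then $m_{\mu\mu}\bar U_e+m_{ee}\bar U_\mu+2|m_{e\mu}|\sqrt{\bar U_e\bar U_\mu}$.

### 4.2 Unknown Majorana phases

The minimization over Majorana phases can also be done exactly. For $\{i,j,k\}=\{1,2,3\}$ define

$$
a_i=m_jm_k|V_{\tau i}|^2 .
$$

Let $a_d$ be the largest of these three numbers, and set

$$
D=2a_d-(a_1+a_2+a_3),\qquad H_{\alpha\beta}=\sum_i\eta_i\,m_iV_{\alpha i}V^*_{\beta i}\quad(\alpha,\beta=e,\mu),\tag{7}
$$

where $\eta_d=-1$ and the other two $\eta_i$ equal $+1$. The matrix $H$ is Hermitian, contains no Majorana phases, and has $\det H=D$.

Suppose that searches give limits $|U_{I\alpha}|^2\le\ell_{I\alpha}$ for $\alpha=e,\mu$. The limits may differ for each state and each flavour. Define

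$$
X_\alpha=\sum_IM_I\ell_{I\alpha},\qquad X_{e\mu}=\sum_IM_I\sqrt{\ell_{Ie}\ell_{I\mu}} .
$$

**Result 2.** *Fix $\delta$ and the active masses, with $D>0$. The limits exclude the model for all Majorana phases if and only if*

$$
X_e<H_{ee},\qquad X_\mu<H_{\mu\mu},\qquad (H_{ee}-X_e)(H_{\mu\mu}-X_\mu)>\big(|H_{e\mu}|+X_{e\mu}\big)^2 .\tag{8}
$$

The proof is in Appendix A.3. When (8) fails, that proof constructs Majorana phases and mixings that respect all the limits.

To recover the curves of [2], apply (8) with $\ell_{I\alpha}=|U_{I\alpha}|^2$. At given $U_e$ and $U_\mu$ we have $X_\alpha\le MU_\alpha$ and $X_{e\mu}\le M\sqrt{U_eU_\mu}$, with equality when the heaviest state carries all the mixing. In that case the third inequality in (8) implies the first two, because $D\le H_{ee}H_{\mu\mu}$. The lower boundary of the allowed region is therefore

$$
\boxed{\,H_{\mu\mu}U_e+H_{ee}U_\mu+2|H_{e\mu}|\sqrt{U_eU_\mu}=\frac DM\,}\tag{9}
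$$

with $|H_{e\mu}|^2=H_{ee}H_{\mu\mu}-D$. This is an arc of an ellipse that touches the axes at

$$
U_\mu\big|_{U_e=0}=\frac{D}{MH_{ee}},\qquad U_e\big|_{U_\mu=0}=\frac{D}{MH_{\mu\mu}} .\tag{10}
$$

It degenerates to a segment if $H_{e\mu}=0$. The zero-phase curves of Sec. 4.1 have the same form, with all $\eta_i=+1$ and $D$ replaced by $a_1+a_2+a_3$.

At fixed $d$, the element $H_{ee}$ does not depend on $\delta$, while $D$ and $H_{\mu\mu}$ are affine in $\cos\delta$. If $D>0$ for all $\delta$, the intercepts (10) are thus smallest at $\delta=0$ or $\pi$.

For $d=3$, the phase $\delta$ enters these quantities only multiplied by $m_2-m_1$. This explains why [2] saw almost no $\delta$ dependence for IH, or for NH at large $m_{\rm lightest}$.

### 4.3 Dependence on $m_{\rm lightest}$

**Result 3.** *The infimum of $U_e+U_\mu$ over the Majorana phases and the solutions of (3) is zero if and only if $D\le0$. Equivalently, $m_{\rm lightest}>0$ and the three numbers $|V_{\tau i}|^2/m_i$ obey the triangle inequalities.*

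The proof is in Appendix A.4. The plateau is thus the region where the Majorana phases can make $\det B$, the $\tau\tau$ cofactor of $m$, vanish. This cofactor zero has been studied as a mass texture in its own right [8, 9]. Table 1 gives the resulting intervals.

**Table 1.** Values of $m_{\rm lightest}$ on the plateau.

| Hierarchy | $\delta$ | $m_{\rm lightest}$, meV |
|---|---|---|
| NH | $0$ | 1.32 to 2.28, and 31.5 to 69.5 |
| NH | $1.35\pi$ | 4.18 to 69.9 |
| NH | $\pi$ | 6.0 to 70.0 |
| IH | any | above 53 |

### 4.4 Dependence on sterile neutrino masses

Take a common limit $\ell_{I\alpha}=U_c$, as in [1]. For $D>0$, condition (8) reduces to

$$
U_c\sum_IM_I<f,\qquad f=\frac{D}{H_{ee}+H_{\mu\mu}+2|H_{e\mu}|}.\tag{11}
$$

This proves the law $M_1+M_2=f/U_c$ observed numerically in [1, 2], and it determines $f$.

On the plateau $f=0$. We therefore do not reproduce the renewed growth of $f$ reported in [2] for IH above 65 meV. With the present definition of $U_c$, the solutions of Appendix A.4 rule out such growth.

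## 5 Tau mixing and the signal rate

The mixings $U_e$ and $U_\mu$ alone give no floor on the plateau. However, neutral-current decays such as $N_I\to\nu\pi^0$ have widths proportional to the sum of $|U_{I\alpha}|^2$ over all three flavours [10]. For production through electron or muon mixing followed by such a decay, the relevant combination is

$$
S_I=\big(|U_{Ie}|^2+|U_{I\mu}|^2\big)\big(|U_{Ie}|^2+|U_{I\mu}|^2+|U_{I\tau}|^2\big).
$$

Let $l$ label the lightest active neutrino and $j,k$ the other two, and put $\mu_i=m_i^2-m_l^2$. Let $\lambda_0$ be the smaller root of

$$
\lambda^2-\lambda\sum_i\mu_i\big(1-|V_{\tau i}|^2\big)+\mu_j\mu_k|V_{\tau l}|^2=0 .\tag{12}
$$

It is positive and depends only on oscillation parameters.

**Result 4.** *Every solution of (3), for any Majorana phases, obeys*

$$
\boxed{\,\Sigma\equiv\sum_IM_I\sqrt{S_I}\ \ge\ \sqrt{m_{\rm lightest}^2+\lambda_0}\,}\tag{13}
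$$

*Proof.* We have $M_I\sqrt{S_I}=\|u_I\|\,\|w_I\|$. Since $\|x\|=1$, Eq. (4) gives $\Sigma\ge\|mx\|$.

By (2), $\|mx\|^2=x^TKx^*$, where $K_{\alpha\beta}=\sum_im_i^2V_{\alpha i}V^*_{\beta i}$ for $\alpha,\beta=e,\mu$. The Majorana phases have cancelled. Unitarity of $V$ gives $K=m_l^2\mathbb 1+K_0$, where $K_0$ is built from the $\mu_i$ in the same way.

The trace of $K_0$ follows from unitarity, and its determinant from the Cauchy–Binet formula, as in Appendix A.3. They show that (12) is the characteristic equation of $K_0$. Hence $\|mx\|^2\ge m_l^2+\lambda_0$. ∎

The trace and determinant of $K_0-\lambda\mathbb 1$ are affine in $\cos\delta$, so $\lambda_0$ is smallest at $\delta=0$ or $\pi$. The smallest values are

$$
\sqrt{\lambda_0}=3.39\ \text{meV}\quad(\text{NH},\ \delta=0),\qquad \sqrt{\lambda_0}=32.2\ \text{meV}\quad(\text{IH},\ \delta=\pi).
$$

Dividing by $M_1+M_2$, we find that at least one of the two reference states has

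$$
\sqrt{S_I}>3.0\times10^{-12}\quad(\text{NH}),\qquad \sqrt{S_I}>2.9\times10^{-11}\quad(\text{IH}).\tag{14}
$$

These bounds hold for every $m_{\rm lightest}$ and all three CP phases.

Unlike Results 1–3, the bound (13) is not claimed to be exact, but it is close. Appendix A.5 gives an explicit solution with $\Sigma=\Sigma_+$, and Table 2 compares the two values. The infimum of $\Sigma$ over all free parameters lies between 3.39 and 4.23 meV for NH. For IH it is 32.2 meV to the digits shown.

**Table 2.** Lower and upper bounds on the minimal $\Sigma$, in meV. An asterisk marks a point on the plateau.

| Hierarchy, $\delta$ | $m_{\rm lightest}$ | Bound (13) | $\Sigma_+$ |
|---|---|---|---|
| NH, $0$ | 0 | 3.39 | 4.23 |
| NH, $0$ | 2\* | 3.93 | 4.43 |
| NH, $0$ | 50\* | 50.1 | 50.1 |
| IH, $\pi$ | 0 | 32.2 | 32.2 |
| IH, $0$ | 100\* | 105.1 | 105.1 |

Result 4 has three further consequences.

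**The plateau needs large tau mixing.** The Cauchy–Schwarz inequality applied to (13) gives

$$
(U_e+U_\mu)(U_e+U_\mu+U_\tau)\ge\frac{m_{\rm lightest}^2+\lambda_0}{M^2}.\tag{15}
$$

The zero infimum in Result 3 is therefore never attained, and any upper limit on $U_\tau$ restores a positive floor on $U_e+U_\mu$. The values $U_e,U_\mu\le10^{-20}$ quoted in [2] require $U_\tau>1.5\times10^{-3}$ for NH. On the IH plateau they require $U_\tau>0.5$, where the seesaw expansion itself fails.

**The event yield has a floor.** Suppose that the decay lengths far exceed the size of the experiment and that different $N_I$ do not interfere. The neutral-current yield then obeys $\mathcal N\ge\sum_I\kappa_IS_I$. Here $\kappa_I$ is the smaller of the two yield coefficients for production through electron and muon mixing. By Cauchy–Schwarz,

$$
\mathcal N\ \ge\ \frac{m_{\rm lightest}^2+\lambda_0}{\sum_IM_I^2/\kappa_I}.\tag{16}
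$$

This bounds the signal only. Backgrounds in the $\nu\pi^0$ channel can be substantial [11], and we do not estimate them.

**The cancellation regions of [4] also have a floor.** If all states are observable, then $h=0$ and $x$ can point along any single flavour $\alpha$. The same proof gives

$$
\sum_IM_I|U_{I\alpha}|\Big(\sum_\beta|U_{I\beta}|^2\Big)^{1/2}\ge\Big(\sum_im_i^2|V_{\alpha i}|^2\Big)^{1/2}.
$$

For $\alpha=e$ the right side is the beta-decay mass, which stays positive when $m_{ee}=0$.

## 6 Conclusion

We have solved the minimal-mixing problem of [1, 2] exactly, for any number of observable sterile neutrinos and one unobservable state. Equation (6) gives the answer at fixed phases, and Eq. (9) gives it for unknown Majorana phases. Condition (8) decides whether any given set of electron and muon limits excludes the model.

The plateau is the region of a cofactor zero, and the tiny electron and muon mixings there are compensated by large tau mixing. For searches that include neutral-current decays, the floor at the reference masses is given by (14). It lies more than eight orders of magnitude above $10^{-20}$. It holds for all values of the unknown active-neutrino parameters and scales inversely with the sterile masses.

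## Appendix A: Derivations

### A.1 Completing the solution

Let $\det B\ne0$, and let (5) hold for some $x\ne0$. The symmetric $2\times2$ matrix $B-\sum_Iw_Iw_I^T$ is singular, so it equals $gg^T$ for some $g\in\mathbb C^2$. The $2\times(n+1)$ matrix $Q=(w_1,\dots,w_n,g)$ then obeys $QQ^T=B$.

Put $\Pi=\mathbb 1-Q^TB^{-1}Q$. This matrix is symmetric, with $\Pi^2=\Pi$, $Q\Pi=0$ and $\mathrm{tr}\,\Pi=n-1>0$. Some diagonal element $\Pi_{rr}$ is therefore nonzero. Let $\xi$ be the $r$th column of $\Pi$ divided by $\sqrt{\Pi_{rr}}$. Then $Q\xi=0$ and $\xi^T\xi=1$.

With $b=(m_{e\tau},m_{\mu\tau})^T$, set

$$
t=Q^TB^{-1}b+\sqrt{m_{\tau\tau}-b^TB^{-1}b}\;\xi .
$$

It satisfies $Qt=b$ and $t^Tt=m_{\tau\tau}$. Appending $t^T$ to $Q$ as the $\tau$ row gives a matrix whose columns solve (3).

### A.2 Proof of Result 1

Define

$$
q(w)=w^TB^{-1}w=\frac{m_{\mu\mu}w_e^2-2m_{e\mu}w_ew_\mu+m_{ee}w_\mu^2}{\det B}.
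$$

On the set $|w_\alpha|^2\le M\bar U_\alpha$, the maximum modulus principle shows that $|q|$ is largest when both bounds are saturated. Condition (6) thus says that this set contains a vector $w$ with $|q(w)|\ge1$.

*Sufficiency.* Multiply such a $w$ by a complex number of modulus at most one so that $q(w)=1$. Assign it to the heaviest observable state and set the other $w_I$ to zero. Equation (5) holds with $x=B^{-1}w$, so Appendix A.1 applies.

*Necessity.* Put $W=(w_1,\dots,w_n)$ and $c=W^Tx$. Equation (5) reads $Bx=Wc$, so $c\ne0$. The symmetric matrix $A=W^TB^{-1}W$ obeys $Ac=c$, and hence its operator norm satisfies $\|A\|\ge1$.

By the Autonne–Takagi factorization [12], a complex symmetric matrix has $\|A\|=\max_{\|z\|=1}|z^TAz|$. For a maximizing $z$, the vector $w=Wz$ has $|q(w)|\ge1$. By Cauchy–Schwarz, it also obeys $|w_\alpha|^2\le\sum_I|w_{I\alpha}|^2\le M\bar U_\alpha$. ∎

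### A.3 Proof of Result 2

Let $C$ be the $2\times3$ matrix with entries $C_{\alpha i}=\sqrt{m_i}\,V_{\alpha i}$. With $J=\mathrm{diag}(\eta_i)$ and $E=\mathrm{diag}(e^{i\phi_i})$,

$$
H=CJC^\dagger,\qquad B=CEC^T .
$$

The proof uses the fact that the indefinite form $J$ is invariant under $E$. Diagonal forms are used in a similar way to eliminate unknown phases in structured singular value theory [13].

*Step 1: determinants.* By unitarity, the minor of the first two rows of $V$ that omits column $i$ has modulus $|V_{\tau i}|$. The Cauchy–Binet formula gives

$$
\det H=\sum_i\eta_j\eta_k\,a_i=D,\qquad \det B=\sum_ia_i\,e^{i(\phi_j+\phi_k+\chi_i)},\tag{17}
$$

where the $\chi_i$ do not depend on $E$. Thus $|\det B|\ge D>0$ for all Majorana phases.

Choose $z\ne0$ with $(C^\dagger z)_d=0$. Then $z^\dagger Hz\ge0$, so $H$ is not negative definite. Since $\det H>0$, it is positive definite.

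*Step 2: a phase-independent inequality.* For $p\in\mathbb C^3$, put $s=H^{-1}Cp$ and $\nu=p-JC^\dagger s$, so that $C\nu=0$. For all $s'\in\mathbb C^2$ and $\zeta\in\mathbb C$,

$$
(JC^\dagger s'+\zeta\nu)^\dagger J\,(JC^\dagger s'+\zeta\nu)=s'^\dagger Hs'+|\zeta|^2\,\nu^\dagger J\nu .
$$

If $\nu^\dagger J\nu$ were positive, $J$ would be positive definite on a three-dimensional space, which is false. Setting $s'=s$ and $\zeta=1$ therefore gives

$$
p^\dagger Jp\le(Cp)^\dagger H^{-1}(Cp).
$$

Now take $p=EC^Tx$ and use $E^\dagger JE=J$. For every $x$ and all Majorana phases,

$$
\|H^{1/2}x^*\|\le\|H^{-1/2}Bx\| .\tag{18}
$$

*Step 3: condition (8) implies exclusion.* Consider any solution of (3). Put $W=(w_1,\dots,w_n)$, $F=H^{-1/2}W$ and $y=H^{1/2}x^*$. Equation (5) becomes $H^{-1/2}Bx=FF^Ty^*$. By (18),

$$
\|y\|\le\|FF^Ty^*\|\le\|F\|^2\|y\| ,
$$

so $\|F\|\ge1$. Equivalently, $H-G$ is not positive definite, where $G=WW^\dagger$.

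Condition (8) states that $T(1)$ is positive definite, where

$$
T(\rho)=\begin{pmatrix}H_{ee}-\rho X_e&-|H_{e\mu}|-\rho X_{e\mu}\\-|H_{e\mu}|-\rho X_{e\mu}&H_{\mu\mu}-\rho X_\mu\end{pmatrix}.
$$

If the solution respects the limits, then $G_{\alpha\alpha}\le X_\alpha$ and $|G_{e\mu}|\le X_{e\mu}$. For any $z\ne0$, write $\hat z=(|z_e|,|z_\mu|)^T$. Then

$$
z^\dagger(H-G)z\ge\hat z^T\,T(1)\,\hat z>0,
$$

which is a contradiction.

*Step 4: if (8) fails, a solution exists.* The matrix $T(0)$ is positive definite and $T(1)$ is not. Hence $\det T(\rho)=0$ for some $0<\rho\le1$. Write $H_{e\mu}=|H_{e\mu}|e^{i\chi}$ and take

$$
w_I=\sqrt{\rho M_I}\,\big(\sqrt{\ell_{Ie}},\ -e^{-i\chi}\sqrt{\ell_{I\mu}}\big)^T .
$$

These vectors respect the limits, and $\det(H-G)=\det T(\rho)=0$. Choose $x\ne0$ with $(H-G)x^*=0$.

Multiply each $w_I$ by a phase that makes $w_I^Tx$ real. This leaves $G$ unchanged and gives

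$$
Hx^*=\sum_Iw_I(w_I^Tx).
$$

Finally, choose $E$ so that $EC^Tx=J(C^Tx)^*$. This is possible component by component, because the moduli agree. Then $Bx=CJC^\dagger x^*=Hx^*$, so (5) holds. Since $\det B\ne0$ by Step 1, Appendix A.1 completes the solution. ∎

### A.4 Proof of Result 3

If $D>0$, Eq. (9) keeps $U_e+U_\mu$ away from zero.

If $D\le0$, the $a_i$ obey the triangle inequalities. The three phases in (17) can be chosen independently, so we can make $\det B=0$. Write $B=gg^T$ and take $h=(g,0)$. With $e_\tau=(0,0,1)^T$,

$$
m-hh^T=ze_\tau^T+e_\tau z^T,\qquad z=\big(m_{e\tau},m_{\mu\tau},\tfrac12m_{\tau\tau}\big)^T .
$$

For any $\epsilon>0$, Eq. (3) is solved by

$$
u_1=\frac{\epsilon z+e_\tau/\epsilon}{\sqrt2},\qquad u_2=i\,\frac{\epsilon z-e_\tau/\epsilon}{\sqrt2},
$$

with any further $u_I$ set to zero. As $\epsilon\to0$, the mixings $U_e$ and $U_\mu$ scale as $\epsilon^2$, while $U_\tau$ grows as $\epsilon^{-2}$. ∎

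To obtain Table 1, write $t_i=|V_{\tau i}|^2$. The triangle inequalities are

$$
t_i\le t_j\frac{m_i}{m_j}+t_k\frac{m_i}{m_k}.
$$

For NH, the right side increases with $m_1$ when $i=1$ and decreases when $i=3$. When $i=2$, its derivative has the sign of

$$
t_3\frac{m_3^2-m_2^2}{m_3^3}-t_1\frac{m_2^2-m_1^2}{m_1^3},
$$

which changes only once, from negative to positive. There are thus at most two intervals.

For IH, the inequalities with $i=1,2$ always hold, because $t_1<t_3$ and $t_2<1/2$. The right side for $i=3$ increases with $m_3$, so there is a single edge.

### A.5 A solution close to the bound (13)

Choose the Majorana phases so that all $V_{\tau i}e^{i\phi_i/2}$ are real. A unitary rotation in the $(e,\mu)$ plane leaves $\Sigma$ unchanged. We can use one to make $m$ real and positive semidefinite, with $B=\mathrm{diag}(\beta,\beta')$ and $\beta\le\beta'$. Here $\beta>0$, because $\det B=a_1+a_2+a_3>0$.

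Let $x$ and $y$ be the corresponding basis vectors, and set

$$
u_2=\frac{mx}{\sqrt\beta},\qquad h=\frac{my}{\sqrt{\beta'}} .
$$

The matrix $m-u_2u_2^T-hh^T$ annihilates both $x$ and $y$. It therefore equals $u_1u_1^T$ with $u_1\propto e_\tau$. This solution has $w_1=0$ and $\|w_2\|=\sqrt\beta$, so $\Sigma=\|mx\|$.

Now write $mx=\beta x+c\,e_\tau$ in the mass basis, and impose $e_\tau^Tx=0$ and $\|x\|=1$. This shows that $\beta$ is the smaller root of $\sum_i|V_{\tau i}|^2/(m_i-\beta)=0$, and that

$$
\Sigma_+^2=\beta^2+c^2=\beta^2+\Big[\sum_i\frac{|V_{\tau i}|^2}{(m_i-\beta)^2}\Big]^{-1}.
$$

## Appendix B: Comparison with the numerical curves

Reference [2] reports its curves through fits, whose parameter $A_1$ is the intercept at $U_e=0$. Table 3 compares $A_1$ with Eq. (10). The values agree within 5% in every row, and the rows cover all three values of $d$.

**Table 3.** Minimal $U_\mu$ at $U_e=0$, in units of $10^{-11}$. The Majorana phases are free except in the first row.

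| Case | $m_{\rm lightest}$, meV | $d$ | $D$, meV² | $H_{ee}$, meV | Eq. (10) | $A_1$ of [2] |
|---|---|---|---|---|---|---|
| NH, zero phases | 10 | – | 315 | 11.81 | 4.44 | 4.34 |
| NH, $\delta=0$ | 1 | 1 | 7.57 | 2.902 | 0.435 | 0.43 |
| NH, $\delta=0$ | 5 | 2 | 31.9 | 1.636 | 3.25 | 3.23 |
| NH, $\delta=0$ | 20 | 2 | 84.0 | 8.59 | 1.63 | 1.6 |
| NH, $\delta=0$ | 100 | 3 | 499 | 95.6 | 0.870 | 0.841 |
| NH, $\delta=\pi$ | 5 | 1 | 13.6 | 0.531 | 4.28 | 4.22 |
| NH, $\delta=1.35\pi$ | 1 | 1 | 54.4 | 2.902 | 3.12 | 3.07 |
| IH, $\delta=1.32\pi$ | 20 | 3 | 588 | 51.7 | 1.89 | 1.85 |
| IH, $\delta=1.32\pi$ | 50 | 3 | 56.4 | 67.7 | 0.139 | 0.133 |

Interior points agree as well. For NH with $\delta=1.35\pi$, $m_1=1$ meV and $U_e=10^{-12}$, Eq. (9) gives $U_\mu=1.22\times10^{-11}$, while the fit gives $1.20\times10^{-11}$.

Reference [2] samples $m_{\rm lightest}=0,1,5,10,20,50$ and 100 meV. For the cases in our Table 1, the masses for which it lists no fit are exactly those that lie on the plateau.
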